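# A short proof of Völlering's variance inequality for Glauber dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Völlering bounded the relaxation of heat-bath dynamics on $\mathbb Z^d$ in terms of the probability that the effect of a single spin flip survives until time $t$. We give a short proof. The gradient of the semigroup is expressed through covariances with survival events. After a small enlargement, distant survival events are independent, so Bessel's inequality sums the squared covariances. The argument also lowers the time weight from $(1+t)^{2d+2}$ to $(1+t)^{d+1}$, and it derives the whole family of $L^p$ bounds from one weighted inequality.

## 1. Setting and results

Let $\Omega=\{-1,+1\}^{\mathbb Z^d}$. Write $\eta^x$ for $\eta$ flipped at $x$, and $\nabla_xf(\eta)=f(\eta^x)-f(\eta)$. As in [V], functions on $\Omega$ are bounded and measurable. Boundedness is removed at the end of Section 3.

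Let $\mu$ be a Markov random field: the conditional probability $c_+(x,\eta)$ of a plus spin at $x$, given all other spins, depends only on the spins at the neighbours of $x$.

Give each site an independent rate-one Poisson clock, and each ring an independent uniform mark $U\in[0,1]$. When the clock at $x$ rings, set the spin at $x$ to $+1$ if $U<c_+(x,\cdot)$, evaluated at the current configuration, and to $-1$ otherwise. This defines the heat-bath dynamics $X_t^\eta$ for all initial states $\eta$ on one probability space (the *basic coupling*). The symbols $\mathbb P$, $\mathbb E$, $\operatorname{Cov}$ and $\operatorname{Var}$ without subscript refer to the clocks and marks only.

The semigroup is $S_tf(\eta)=\mathbb Ef(X_t^\eta)$. The flip rate $c(x,\eta)$ equals $c_+(x,\eta)$ if $\eta(x)=-1$, and $1-c_+(x,\eta)$ otherwise. We call $\mu$ *ergodic* if the only $(S_t)$-invariant elements of $L^2(\mu)$ are the constants. This is a standing assumption in [V]. The survival probability of a flip at $x$ is
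$$\theta_{t,x}(\eta)=\mathbb P\big(X_t^{\eta^x}\ne X_t^\eta\big).$$

### The known result

**Theorem A** (Völlering [V, Theorem 3.1]). *Let $\mu$ be ergodic, and let $\mu$ and $c_+$ be translation invariant. Let $p\in[1,\infty]$, $\frac1p+\frac1q=1$, and*
$$D_p(T)=\int_T^\infty(1+t)^{2d+2}\,\big\|c(0,\cdot)^{1/q}\,\theta_{t,0}\big\|_{L^q(\mu)}\,dt .$$
*If $D_p(0)<\infty$ and $\sum_x\sup|\nabla_xf|^2<\infty$, then for all $T\ge0$*
$$\operatorname{Var}_\mu(S_Tf)\le C_d\,D_p(T)\sum_x\big\|(\nabla_xf)^2\big\|_{L^p(\mu)},$$
*where $C_d$ depends only on $d$.*

To my knowledge, the original proof is the only one in the literature, and the weight $(1+t)^{2d+2}$ has not been improved. Related earlier coupling arguments are due to Chazottes, Collet and Redig [CCR], who combine coupling with concentration inequalities for $\mu$, and to Chazottes, Redig and Völlering [CRV], who obtain a Poincaré inequality from disagreement percolation.

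### What is new

Put $m_x(d\eta)=c(x,\eta)\,\mu(d\eta)$, and define
$$\mathcal E(f,g)=\sum_x\int\nabla_xf\,\nabla_xg\,dm_x,\qquad \mathcal E(f)=\mathcal E(f,f),\qquad W_t(f)=\sum_x\int\theta_{t,x}\,(\nabla_xf)^2\,dm_x .$$

**Theorem B.** *There is a constant $C_d$, depending only on $d$, such that for every Markov random field $\mu$, every $f$ and every $t\ge0$,*
$$\mathcal E(S_tf)\le C_d(1+t)^{d+1}\,W_t(f).\tag{1}$$
*If $\mu$ is ergodic, then for every $T\ge 0$,*
$$\operatorname{Var}_\mu(S_Tf)\le C_d\int_T^\infty(1+t)^{d+1}\,W_t(f)\,dt.\tag{2}$$

**Theorem B implies Theorem A.** Hölder's inequality, translation invariance and $c\le c^{1/q}$ give, for every $p\in[1,\infty]$,
$$W_t(f)\le\big\|c(0,\cdot)^{1/q}\,\theta_{t,0}\big\|_{L^q(\mu)}\sum_x\big\|(\nabla_xf)^2\big\|_{L^p(\mu)} .$$
Inserting this in (2) gives Theorem A, with the smaller exponent $d+1$ in place of $2d+2$. ∎

For example, if $\|\theta_{t,0}\|_{L^q(\mu)}=O(t^{-a})$, it now suffices that $a>d+2$, rather than $a>2d+3$.

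## 2. Standard facts

The measure $m_x$ satisfies $m_x\le\mu$ and is invariant under $\eta\mapsto\eta^x$. Indeed, given the other spins, it gives mass $c_+(1-c_+)$ to each value of the spin at $x$.

This is detailed balance. Hence $S_t$ is a self-adjoint contraction semigroup on $L^2(\mu)$ that preserves $\mu$. Its generator $L$ is the closure of $\sum_xc(x,\cdot)\nabla_x$ on local functions [L, Sections I.3 and IV.4].

The quadratic form of $-2L$ is $\mathcal E$, with domain $\{f\in L^2(\mu):\mathcal E(f)<\infty\}$. To see this, note that $\mathcal E$ is closed on this domain, being a sum of bounded nonnegative forms. Its self-adjoint operator agrees with $-2L$ on the core of local functions, and so equals $-2L$.

The spectral theorem therefore gives, whenever $\mathcal E(f)$ and $\mathcal E(g)$ are finite,
$$\mathcal E(S_tf,g)=\mathcal E(f,S_tg),\qquad \mathcal E(S_tg)\le\mathcal E(g),\qquad \|g\|_{L^2(\mu)}^2-\|S_tg\|_{L^2(\mu)}^2\le t\,\mathcal E(g).\tag{3}$$
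If $\mu$ is ergodic, it also gives
$$\operatorname{Var}_\mu(S_Tf)=\int_T^\infty\mathcal E(S_tf)\,dt\qquad\text{for all }f\in L^2(\mu).\tag{4}$$

## 3. Proof of Theorem B

Fix $t\ge0$ and set
$$n=\lceil 2de^25^d(1+t)\rceil,\qquad Q_x=x+\{-2n,\dots,2n\}^d,\qquad M=|Q_x|=(4n+1)^d .$$
If the clock at $x$ has not rung, the flip at $x$ survives. Thus
$$\theta_{t,x}(\eta)\ge e^{-t}.\tag{5}$$

The first lemma is the usual finite speed of propagation, with its error term absorbed by (5).

**Lemma 1.** *There are events $B_x(\eta)=B_x(\eta^x)$ containing $\{X_t^{\eta^x}\neq X_t^\eta\}$ such that, for each $\eta$, the event $B_x(\eta)$ depends only on the clocks and marks in $Q_x$, and $\mathbb P(B_x(\eta))\le2\theta_{t,x}(\eta)$.*

*Proof.* A *chain* of length $k$ is a nearest-neighbour path $y_1,\dots,y_k$ whose clocks ring at some respective times $s_1<\dots<s_k\le t$. Let $F_x$ be the event that $Q_x$ contains a chain of length $n$, and put
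$$B_x(\eta)=F_x\cup\{X_t^{\eta^x}\ne X_t^\eta\}.$$
A first-moment bound, with $M\le5^{dn}$ and $n!\ge(n/e)^n$, gives
$$\mathbb P(F_x)\le M(2d)^n\frac{t^n}{n!}\le\Big(\frac{2de\,5^d\,t}{n}\Big)^n\le e^{-n}\le e^{-t}.$$
By (5), $\mathbb P(B_x(\eta))\le2\theta_{t,x}(\eta)$.

It remains to check locality. The spin at $y$ at time $t$ is computed by the usual, almost surely finite, backward exploration. One looks up the last ring at $y$, then the last earlier ring at each neighbour, and so on, reading the initial spin whenever there is no earlier ring. If the exploration visits a site $z$ with $|z-y|_\infty>n$, then a chain of length more than $n$ leads from a neighbour of $z$ to $y$. Suppose that $F_x$ fails.

* If $|y-x|_\infty>n$, the exploration from $y$ does not visit $x$. Otherwise the first $n$ sites of such a chain would lie in $Q_x$. So $X_t^{\eta^x}(y)=X_t^\eta(y)$.
* If $|y-x|_\infty\le n$, the exploration from $y$ does not leave $Q_x$. Otherwise the last $n$ sites of such a chain would lie in $Q_x$.

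Thus the clocks and marks in $Q_x$ determine whether $F_x$ occurs and, if it does not, whether $X_t^{\eta^x}\ne X_t^\eta$. ∎

The second lemma is the main step.

**Lemma 2.** *If $\mathcal E(g)<\infty$, then*
$$\sum_x\int\frac{(\nabla_xS_tg)^2}{\theta_{t,x}}\,dm_x\le(12Mt+6)\,\mathcal E(g).$$

*Proof.* Define
$$b_x(\eta)=\mathbb P(B_x(\eta))\in(0,1],\qquad k_x(\eta)=\operatorname{Cov}\big(g(X_t^\eta),\,\mathbf 1_{B_x(\eta)}\big).$$

*A covariance identity.* The variable $Z=g(X_t^{\eta^x})-g(X_t^\eta)$ has mean $\nabla_xS_tg(\eta)$ and vanishes outside $B_x(\eta)=B_x(\eta^x)$. Therefore
$$k_x(\eta^x)-k_x(\eta)=\operatorname{Cov}(Z,\mathbf 1_{B_x(\eta)})=(1-b_x(\eta))\,\mathbb EZ,$$
that is,
$$\nabla_xS_tg(\eta)=k_x(\eta^x)-k_x(\eta)+b_x(\eta)\,\nabla_xS_tg(\eta).\tag{6}$$

*Bessel's inequality.* Fix $\eta$, and let $x$ range over one of the $M$ cosets of $(4n+1)\mathbb Z^d$. The cubes $Q_x$ are then disjoint. By Lemma 1, the centred variables
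$$\frac{\mathbf 1_{B_x(\eta)}-b_x(\eta)}{\sqrt{b_x(\eta)}}$$
are independent, hence orthogonal in $L^2(\mathbb P)$, and each has norm at most $1$. Apply Bessel's inequality to $g(X_t^\eta)-S_tg(\eta)$ and add over the cosets:
$$\sum_{x\in\mathbb Z^d}\frac{k_x(\eta)^2}{b_x(\eta)}\le M\operatorname{Var}\big(g(X_t^\eta)\big)=M\big[S_t(g^2)-(S_tg)^2\big](\eta).$$
Integrate against $\mu$. Since $m_x\le\mu$ and $\mu$ is stationary, (3) gives
$$\sum_x\int\frac{k_x^2}{b_x}\,dm_x\le M\Big(\|g\|_{L^2(\mu)}^2-\|S_tg\|_{L^2(\mu)}^2\Big)\le Mt\,\mathcal E(g).\tag{7}$$

*Conclusion.* Square (6), using $(u+v+w)^2\le3(u^2+v^2+w^2)$. Divide by $b_x$, integrate against $m_x$, and sum over $x$. Both $m_x$ and $b_x$ are invariant under the flip at $x$, so the two $k_x$ terms contribute equally. Using $b_x\le1$, then (7) and (3), we get
$$\sum_x\int\frac{(\nabla_xS_tg)^2}{b_x}\,dm_x\le6\sum_x\int\frac{k_x^2}{b_x}\,dm_x+3\,\mathcal E(S_tg)\le(6Mt+3)\,\mathcal E(g).$$
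Finally, $1/\theta_{t,x}\le2/b_x$ by Lemma 1. ∎

**Proof of Theorem B.** For (1) we may assume $W_t(f)<\infty$, so that $\mathcal E(f)<\infty$ by (5). Put $g=S_tf$. Then $\mathcal E(g)<\infty$ by (3). By (3), the Cauchy–Schwarz inequality and Lemma 2,
$$\mathcal E(g)^2=\mathcal E(f,S_tg)^2\le W_t(f)\sum_x\int\frac{(\nabla_xS_tg)^2}{\theta_{t,x}}\,dm_x\le(12Mt+6)\,W_t(f)\,\mathcal E(g).$$
Hence $\mathcal E(S_tf)\le(12Mt+6)\,W_t(f)$. By the choice of $n$, we have $12Mt+6\le C_d(1+t)^{d+1}$, which proves (1). Inserting (1) into (4) proves (2). ∎

**Unbounded functions.** Let $f:\Omega\to\mathbb R$ be measurable, and let $f_N$ be its truncation at $\pm N$. Then $W_t(f_N)\le W_t(f)$, so (2) extends to all $f\in L^2(\mu)$ by letting $N\to\infty$. Under the hypotheses of Theorem A, $f\in L^2(\mu)$ is automatic. Indeed, (2) at $T=0$ bounds $\iint(f_N(\eta)-f_N(\xi))^2\,\mu(d\eta)\mu(d\xi)$ uniformly in $N$, and Fatou's lemma applies.

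## 4. Comparison with the original proof, and credits

The proof in [V, Sections 5–6] estimates $f(X_t^{\eta^x})-f(X_t^\eta)$ along a path of single-site changes. To obtain $L^p(\mu)$ norms, every configuration on that path must have law $\mu$. Building and controlling the path takes four steps:

1. A partial order on the updates is introduced, with a lemma that allows infinitely many updates to be reordered.
2. A common ancestor of the two coupled configurations is constructed, and it and all intermediate configurations are shown to have law $\mu$.
3. Two telescoping sums are taken over a random space-time cone, with Hölder's inequality applied to each term.
4. The second moment of the number of updates in the cone is bounded, using Kesten's estimates for first-passage percolation.

The present proof never interpolates between the two configurations, so steps 1–3 disappear. Identity (6) uses only that $g$ takes the same value on the two copies once they have coalesced. Step 4 is replaced by the one-line first-moment bound in Lemma 1. The whole argument takes place in $L^2$. The exponent $p$ and translation invariance enter only through one final use of Hölder's inequality.

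The quantity $\theta_{t,x}$ and the plan of starting from (4) come from [V]. The graphical construction goes back to Harris, and finite speed of propagation by path counting is classical (see, for example, [M]). Splitting a finitely dependent family into independent classes is a standard device (see [J]). Identity (6) is similar in spirit to Bismut's formula for diffusions, which writes the gradient of a semigroup as a correlation with a centred random weight. I have not seen (6), or its combination with Bessel's inequality and self-adjointness, elsewhere.
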